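\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\dd}{\mathbf d}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Lipschitz stability for polygonal inclusions\\
with two Cauchy data pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024 Hanke showed that a conductive polygon inside a homogeneous planar
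body depends Lipschitz continuously on the boundary voltages of two currents
which satisfy Seo's uniqueness condition. We give a short proof of this
theorem. The injectivity of the linearized forward map, previously obtained
from corner expansions and a singular transmission problem, follows from the
maximum principle: a determinant formed from the two complex potentials is a
holomorphic differential in the polygon, and it is real along the edges.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 35R30, 35J25, 30E25}

\section{Introduction}
\label{Sec:Intro}
Let $u$ be the electric potential which a boundary current $f$ generates in a
planar body $\Omega$,
\begin{equation}\label{eq:pde}
   \nabla\cdot(\sigma\nabla u)=0 \quad\text{in }\Omega,\qquad
   \partial_\nu u=f \quad\text{on }\partial\Omega,
\end{equation}
where $\sigma$ equals a known positive constant $k\neq1$ in an inclusion $D$,
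and $\sigma=1$ elsewhere. The inverse problem is to find $D$ from
$u|_{\partial\Omega}$.

Friedman and Isakov~\cite{FrIs89} showed that one current identifies a convex
polygon which is sufficiently far from $\partial\Omega$. Seo~\cite{Seo96}
showed that two suitable currents identify any simple polygon. More recently,
Harrach~\cite{Harr26} has obtained uniqueness from one generic current for all
piecewise polynomial conductivities on polyhedral subdivisions.

Lipschitz stability for polygons was first proved with the full
Dirichlet-to-Neumann map as data, by Beretta and Francini~\cite{BeFr22}; see
Dai~\cite{Dai26} for unknown $k$. Alberti, Arroyo, and
Santacesaria~\cite{AAS23} reduced the data, for triangles, to a sufficiently
large finite set. Hanke~\cite{Hank24} then proved that Seo's two currents are
enough. This is the result which we reprove here, under the same hypotheses
(Theorem~\ref{Thm:Lipschitz}).

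Given Seo's uniqueness theorem, a compactness argument going back to Bacchelli
and Vessella~\cite{BaVe06} and Bourgeois~\cite{Bour13} leaves two things to
show: the forward map is $C^1$, and its derivative is injective. The difficulty
lies in the second. In \cite{Hank24} the derivative is represented by a
transmission problem whose solution need not have finite energy; a separate
paper~\cite{Hank25} justifies this representation. The corner expansion of
Bellout, Friedman, and Isakov~\cite{BFI92} is then inserted, and two resulting
linear systems are shown not to be singular simultaneously, by a case analysis
of the transcendental equation for the corner exponents.

Our proof needs none of these steps. Let $\phi_1,\phi_2$ be the complex
potentials of the two currents, and let $\dot\phi_1,\dot\phi_2$ be their
material derivatives along a deformation field $h$. The determinant
\[
   W=\dot\phi_1\phi_2'-\dot\phi_2\phi_1'
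\]
is holomorphic in $D$. If $h$ does not change the data to first order, then on
every edge, with unit tangent $\tau\in\mathbb C$ and outer normal $\nu$, the
interior traces satisfy
\begin{equation}\label{eq:key}
   \tau W=\Bigl(k-\frac1k\Bigr)(h\cdot\nu)\det(\nabla u_1,\nabla u_2).
\end{equation}
The right-hand side is real, so the maximum principle gives $W=0$. The Jacobian
in \eqref{eq:key} has no zeros under Seo's condition, and so $h\cdot\nu=0$.
At the vertices we use only the finiteness of the energy.

To our knowledge, the use of $W$ and of \eqref{eq:key} is new. The other
ingredients are not. Material derivatives were applied to this problem in
\cite{BMPS18,Hank25}. Complex variable methods for local uniqueness with one
measurement appear in the work of Alessandrini, Isakov, and
Powell~\cite{AIP95}. The nonvanishing of the Jacobian is a special case of a
lemma of Seo, and we include its proof. Apart from textbook facts, the only
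result quoted in the proof of Theorem~\ref{Thm:Lipschitz} is Seo's uniqueness
theorem. As in \cite{Hank24}, it serves to pass from the local estimate to the
global one, and the resulting constant is not explicit.

Section~\ref{Sec:forward} introduces the complex potential and differentiates
it with respect to the vertices. Section~\ref{Sec:inverse} proves that the
linearization is injective, and Section~\ref{Sec:Lipschitz} deduces the
stability theorem. Section~\ref{Sec:insulating} is a supplement on the
insulating case $k=0$.

\section{The forward problem for a polygonal inclusion}
\label{Sec:forward}
Let $\Omega\subset\R^2=\mathbb C$ be a bounded domain with smooth boundary.
Until Section~\ref{Sec:insulating} we fix $k>0$, $k\ne1$, and take $\Omega$ to
be simply connected; we will see that Seo's condition forces this anyway.
A polygon $D$ is \emph{admissible} if it is the interior of a simple closed
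polygonal line, $\overline D\subset\Omega$, and no interior angle equals $\pi$.
Then $\Omega\setminus\overline D$ is connected. The vectors
$\xx=[x_1,\dots,x_n]$ which list the vertices of an admissible $n$-gon
counterclockwise form an open set $\U_n\subset(\R^2)^n$, and we use the norm
$\|\xx\|=\max_l|x_l|$.

Edges are understood to be relatively open. On the edges and on
$\partial\Omega$ we write $\nu$ for the outer unit normal and $\tau=\nu^\perp$
for the tangent, where $\xi^\perp=\ii\xi$. Subscripts $-$ and $+$ indicate
restrictions to $D$ and to $\Omega\setminus\overline D$, and the subscript
$\diamond$ indicates mean zero on $\partial\Omega$.

For $f\in L^2_\diamond(\partial\Omega)$ let $u\in H^1_\diamond(\Omega)$ be the
weak solution of \eqref{eq:pde}, and put $\Lambda_f(D)=u|_{\partial\Omega}$.
Since $\sigma\nabla u$ is divergence free, there is a unique \emph{stream
function} $v\in H^1_\diamond(\Omega)$ with
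\begin{equation}\label{eq:stream}
   \nabla v=\sigma(\nabla u)^\perp .
\end{equation}
On $\partial\Omega$ we have $\partial_\tau v=f$, so $v|_{\partial\Omega}$ does
not depend on $D$. By \eqref{eq:stream} the \emph{complex potential}
\[
   \phi=u+\ii v/\sigma
\]
is holomorphic in $\Omega\setminus\partial D$; its complex derivative is
denoted by $\phi'$.

Both $\phi_-$ and $\phi_+$ extend holomorphically across each edge. Indeed, if
the edge lies on the real axis with $D$ locally above it, then the harmonic
functions $u_-(z)-u_+(\bar z)$ and $ku_-(z)+u_+(\bar z)$ have zero Dirichlet
and zero Neumann data, respectively, and can be reflected. With
$a=\partial_\tau u$ and $b=\partial_\nu u_-$, equation \eqref{eq:stream} gives
on every edge
\begin{equation}\label{eq:edge}
   \nabla u_+=a\tau+kb\,\nu,\qquad
   \nabla v_+=kb\,\tau-a\nu,\qquad
   \tau\phi_-'=a+\ii b .
\end{equation}

To move the vertices, fix real Lipschitz functions $\chi_1,\dots,\chi_n$ with
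compact support in $\Omega$ which are affine on every edge and satisfy
$\chi_l(x_m)=\delta_{lm}$. For $\dd=[d_1,\dots,d_n]\in(\R^2)^n$ let
\begin{equation}\label{eq:h}
   h=\sum_{l=1}^n d_l\chi_l,\qquad T_\dd(z)=z+h(z).
\end{equation}
For small $\dd$ this is a bi-Lipschitz map of $\Omega$ onto itself. It is the
identity near $\partial\Omega$, and it takes $D$ to the polygon with vertices
$\xx+\dd$. Let $u_\dd$, $v_\dd$, and $\phi_\dd=u_\dd+\ii v_\dd/\sigma$ be the
potential, stream function, and complex potential of that polygon, each
\emph{composed with} $T_\dd$. Here $\sigma$ is still the conductivity
associated with $D$. The derivatives of $u_{t\dd}$, $v_{t\dd}$, $\phi_{t\dd}$
at $t=0$ are the \emph{material derivatives} $\dot u$, $\dot v$,
$\dot\phi=\dot u+\ii\dot v/\sigma$.

\begin{proposition}\label{Prop:material}
The maps $\dd\mapsto u_\dd,v_\dd\in H^1_\diamond(\Omega)$ are $C^1$ near
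$\dd=0$. For every direction $\dd$ the function $\dot\phi-h\phi'$ is
holomorphic in $\Omega\setminus\partial D$.
\end{proposition}

\begin{proof}
Let $M$ be the Jacobi matrix of $T_\dd$ and $A_\dd=(\det M)M^{-1}M^{-T}$.
A change of variables gives
\begin{equation}\label{eq:pullback}
   \int_\Omega\sigma A_\dd\nabla u_\dd\cdot\nabla w\rmd x
   =\int_{\partial\Omega}fw\rmd s
   \quad\text{for all }w\in H^1_\diamond(\Omega),\qquad
   \nabla v_\dd=\sigma(A_\dd\nabla u_\dd)^\perp .
\end{equation}
The map $\dd\mapsto A_\dd\in L^\infty$ is smooth near $0$, and $A_0=I$. Since
the inversion of bounded operators is smooth, the first claim follows.

Off $\partial D$, the function $\phi_{t\dd}$ is a holomorphic function of
$z+th(z)$. By the chain rule its Wirtinger derivatives therefore satisfy
\[
   (1+t\,\partial h)\,\bar\partial\phi_{t\dd}
   =t\,\bar\partial h\;\partial\phi_{t\dd}
\]
almost everywhere. Differentiation in $L^2$ at $t=0$ yields
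$\bar\partial\dot\phi=\phi'\,\bar\partial h=\bar\partial(h\phi')$ in
$\Omega\setminus\partial D$, and Weyl's lemma gives the second claim.
\end{proof}

\section{The inverse problem for a polygonal inclusion}
\label{Sec:inverse}
Two linearly independent, piecewise continuous currents
$f_1,f_2\in L^2_\diamond(\partial\Omega)$ satisfy \emph{Seo's condition} if
\begin{equation}\label{eq:Seo}
   \{x\in\partial\Omega: f(x)\ge0\}\ \text{ is connected for every }
   f\in\operatorname{span}\{f_1,f_2\}.
\end{equation}
Some nontrivial $f$ in this span vanishes at a given boundary point, and then
$\partial\Omega$ is the union of the intersecting connected sets $\{f\ge0\}$
and $\{-f\ge0\}$. So \eqref{eq:Seo} does imply that $\Omega$ is simply
connected. We write $\Lambda_{f_1,f_2}=(\Lambda_{f_1},\Lambda_{f_2})$, and
attach an index $j=1,2$ to all quantities which belong to $f_j$.

\begin{result}[Seo~\cite{Seo96}]\label{Thm:Seo}
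Under Seo's condition, two admissible polygons $D,D'$ with
$\Lambda_{f_1,f_2}(D)=\Lambda_{f_1,f_2}(D')$ coincide.
\end{result}

This theorem will not be used before Section~\ref{Sec:Lipschitz}. Here we study
the derivative of
\[
   F:\U_n\to(L^2_\diamond(\partial\Omega))^2,\qquad
   F(\xx)=\Lambda_{f_1,f_2}(D),
\]
where $D$ has the vertices $\xx$. As $T_\dd$ fixes $\partial\Omega$,
Proposition~\ref{Prop:material} shows that $F$ is $C^1$, with
$F'(\xx)\dd=(\dot u_1,\dot u_2)|_{\partial\Omega}$.

We need two lemmas. The first is contained in an auxiliary result of
\cite{Seo96}. We prove it by the classical level set argument of Rad\'o and
Kneser; compare \cite{AlMa94,AlNe01}.

\begin{lemma}\label{Lem:Jacobian}
Under Seo's condition, $J=b_1a_2-a_1b_2$, which is the interior trace of
$\det(\nabla u_1,\nabla u_2)$, has no zeros on the edges of $D$.
\end{lemma}

\begin{proof}
Otherwise there is a nontrivial $f\in\operatorname{span}\{f_1,f_2\}$ for which
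$a=b=0$ at some point of an edge. Take this point as the origin and the edge
along the real axis, and subtract constants so that $u(0)=v(0)=0$. Since
$f\neq0$, the function $\phi_+$ is not constant. By \eqref{eq:edge} its leading
Taylor term is $(\beta+\ii\gamma)z^m$ with $m\ge2$ and real
$(\beta,\gamma)\neq(0,0)$. Comparison on the edge shows that the leading term
of $\phi_-$ is $(\beta+\ii\gamma/k)z^m$. Thus
\[
   v(re^{\ii\theta})
   =r^m(\sigma\beta\sin m\theta+\gamma\cos m\theta)+O(r^{m+1}).
\]
Hence $v$ has alternating signs on four short segments issuing from $0$: for
$l=0,1,2,3$ take $\theta=l\pi/m$ if $\gamma\ne0$, and
$\theta=(l+\frac12)\pi/m$ if $\gamma=0$.

The function $v$ solves $\nabla\cdot(\sigma^{-1}\nabla v)=0$ with continuous
boundary values, so it is continuous on $\overline\Omega$ and obeys the maximum
principle \cite[Chapter~8]{GiTr83}. Every component of
$V^\pm=\{x\in\overline\Omega:\pm v(x)>0\}$ therefore meets $\partial\Omega$.
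By \eqref{eq:Seo} and $\partial_\tau v=f$, the function $v$ is nondecreasing on
one arc of $\partial\Omega$ and nonincreasing on the complementary arc. So the
sets $V^\pm\cap\partial\Omega$ are connected, and $V^+$ and $V^-$ are path
connected. Joining the two positive segments within $V^+$, we obtain a Jordan
curve in $V^+\cup\{0\}$ which separates the two negative segments. This
contradicts the connectedness of $V^-$.
\end{proof}

The second lemma would be immediate from the maximum principle if $W$ were
bounded. To deal with the vertices we use the familiar length--area argument of
the Courant--Lebesgue lemma.

\begin{lemma}\label{Lem:zero}
Let $W$ be holomorphic in $D$ and continuous up to the edges, with $\tau W$
real on every edge. If $|W|\le gq$ with $g\in H^1(D)$ and $q\in L^2(D)$, then
$W=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the imaginary part of a primitive of $W$. It is harmonic,
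$|\nabla\psi|=|W|$, and $\partial_\tau\psi=\Im(\tau W)=0$ on the edges. Fix a
small $r_0<1$. For $r\le r_0$ remove from $D$ the sectors of radius $r$ at the
vertices, and call the remainder $D_r$. Its boundary is a closed curve, made of
pieces of the edges and of a union $C_r$ of $n$ circular arcs. By the maximum
principle,
\[
   \operatorname*{osc}_{D_r}\psi\le\int_{C_r}|W|\rmd s .
\]
If $W\neq0$, the left-hand side is at least some $c>0$ for all small $r$.

In polar coordinates at a vertex, the Cauchy--Schwarz inequality along rays
gives
\[
   g(r,\theta)^2\le 2g(r_0,\theta)^2
   +2\log\frac{r_0}{r}\int_r^{r_0}|\nabla g(\rho,\theta)|^2\rho\rmd\rho .
\]
Integration in $\theta$ shows that $\int_{C_r}g^2\rmd s\le Cr\log(1/r)$. Hence,
for almost all small $r$,
\[
   c^2\le\Bigl(\int_{C_r}gq\rmd s\Bigr)^2
   \le Cr\log(1/r)\int_{C_r}q^2\rmd s .
\]
As $1/(r\log(1/r))$ is not integrable at $0$, this contradicts $q\in L^2(D)$.
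\end{proof}

\begin{theorem}\label{Thm:injective}
Under Seo's condition, $F'(\xx)$ is injective for every $\xx\in\U_n$.
\end{theorem}

\begin{proof}
Let $F'(\xx)\dd=0$, and let $h$ be the field \eqref{eq:h}. On $\partial\Omega$
we have $\dot u_j=0$ by assumption, and $\dot v_j=0$ because
$v_j|_{\partial\Omega}$ does not depend on the polygon. Near $\partial\Omega$
the holomorphic function $\dot\phi_j-h\phi_j'$ is thus in $H^1$, with zero
trace. Its extension by zero across $\partial\Omega$ is again holomorphic, so
it vanishes throughout $\Omega\setminus\overline D$. In other words,
\[
   \dot u_j=h\cdot\nabla u_j,\qquad \dot v_j=h\cdot\nabla v_j
   \qquad\text{in }\Omega\setminus\overline D .
\]
The functions $\dot u_j,\dot v_j\in H^1(\Omega)$ have the same traces from both
sides of an edge. By \eqref{eq:edge}, the interior trace of
$\dot\phi_j=\dot u_j+\ii\dot v_j/k$ is therefore
\begin{equation}\label{eq:trace}
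   \dot\phi_j=(h\cdot\tau)(a_j+\ii b_j)
             +(h\cdot\nu)\Bigl(kb_j-\frac{\ii}{k}a_j\Bigr).
\end{equation}

Now consider in $D$ the function
\[
   W=\dot\phi_1\phi_2'-\dot\phi_2\phi_1'
    =(\dot\phi_1-h\phi_1')\phi_2'-(\dot\phi_2-h\phi_2')\phi_1' .
\]
The second expression shows that $W$ is holomorphic. The first shows that
$|W|\le gq$, with $g=|\dot\phi_1|+|\dot\phi_2|\in H^1(D)$ and
$q=|\phi_1'|+|\phi_2'|\in L^2(D)$, and also that $W$ is in $H^1$ away from the
vertices. When we insert \eqref{eq:trace} and $\tau\phi_j'=a_j+\ii b_j$, the
terms with $h\cdot\tau$ cancel, and we obtain \eqref{eq:key}:
\begin{align*}
   \tau W&=(h\cdot\nu)\Bigl[\Bigl(kb_1-\frac{\ii}{k}a_1\Bigr)(a_2+\ii b_2)
            -\Bigl(kb_2-\frac{\ii}{k}a_2\Bigr)(a_1+\ii b_1)\Bigr]\\
         &=\Bigl(k-\frac1k\Bigr)(h\cdot\nu)\,J .
\end{align*}
So $\Im(\tau W)$ has zero trace on each edge, and $W$ extends across that edge
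by Schwarz reflection. Lemma~\ref{Lem:zero} now gives $W=0$. Since $k\ne1$,
Lemma~\ref{Lem:Jacobian} implies that $h\cdot\nu=0$ on every edge. Thus
$d_l=h(x_l)$ is orthogonal to the two linearly independent normals at $x_l$,
and $\dd=0$.
\end{proof}

\section{Lipschitz stability for a polygonal inclusion}
\label{Sec:Lipschitz}
We use the metric and the a priori class of \cite{Hank24}. For admissible
$n$-gons $D,D'$ with vertices $\xx,\xx'$ let
\[
   d(D,D')=\min_{0\le m<n}\ \max_{1\le l\le n}|x_{l+m}-x_l'|,
\]
with indices taken modulo $n$. For $\delta>0$ let $\A_{n,\delta}$ consist of
the admissible $n$-gons for which
\begin{itemize}
\item[(i)] each vertex has distance at least $\delta$ from all edges not
adjacent to it;
\item[(ii)] each interior angle $\alpha$ satisfies
$\delta\le\alpha\le2\pi-\delta$ and $|\alpha-\pi|\ge\delta$;
\item[(iii)] $\operatorname{dist}(\partial D,\partial\Omega)\ge\delta$.
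\end{itemize}
By (i), nonadjacent edges are at least $\delta$ apart. A limit of such polygons
is therefore again simple, and it satisfies (i)--(iii). So the corresponding
set $\X_{n,\delta}\subset\U_n$ of vertex vectors is compact. The remaining step
is the compactness argument of \cite{BaVe06,Bour13,Hank24}.

\begin{theorem}\label{Thm:Lipschitz}
Let $k>0$, $k\neq1$, $n\ge3$, and $\delta>0$. Let
$f_1,f_2\in L^2_\diamond(\partial\Omega)$ be linearly independent, piecewise
continuous currents which satisfy \eqref{eq:Seo}. Then
\[
   d(D,D')\le\ell\,
   \|\Lambda_{f_1,f_2}(D)-\Lambda_{f_1,f_2}(D')\|_{(L^2(\partial\Omega))^2}
   \qquad\text{for all }D,D'\in\A_{n,\delta},
\]
with a constant $\ell=\ell(n,\delta,k,\Omega,f_1,f_2)$.
\end{theorem}

\begin{proof}
Otherwise there are $D_m,D_m'\in\A_{n,\delta}$, with vertices $\xx_m,\xx_m'$,
such that
\begin{equation}\label{eq:wrong}
   d(D_m,D_m')>m\,\|F(\xx_m)-F(\xx_m')\|,\qquad m=1,2,\dots
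\end{equation}
Along a subsequence, $\xx_m\to\xx$ and $\xx_m'\to\xx'$ in $\X_{n,\delta}$.
Since $d$ is bounded, $F(\xx)=F(\xx')$. By Theorem~\ref{Thm:Seo} both limits
describe the same polygon, so a fixed cyclic relabeling of the $\xx_m'$
achieves $\xx'=\xx$.

By Theorem~\ref{Thm:injective} there is $c>0$ with
$\|F'(\xx)\dd\|\ge2c\|\dd\|$ for all $\dd$. Choose a ball in $\U_n$ around
$\xx$ on which $\|F'(\yy)-F'(\xx)\|\le c$. For large $m$ it contains $\xx_m$
and $\xx_m'$, and the mean value inequality for
$\yy\mapsto F(\yy)-F'(\xx)\yy$ gives
\[
   \|F(\xx_m)-F(\xx_m')\|\ge c\,\|\xx_m-\xx_m'\|\ge c\,d(D_m,D_m').
\]
This contradicts \eqref{eq:wrong} once $m\ge1/c$.
\end{proof}

As in \cite{Hank24}, an upper bound for the number of vertices is sufficient.

\begin{corollary}\label{Cor:Lipschitz}
Under the same assumptions, for every $N\ge3$ there is
$L=L(N,\delta,k,\Omega,f_1,f_2)$ such that the Hausdorff distance satisfies
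\[
   d_H(\partial D,\partial D')\le L\,
   \|\Lambda_{f_1,f_2}(D)-\Lambda_{f_1,f_2}(D')\|_{(L^2(\partial\Omega))^2}
   \qquad\text{for all }D,D'\in\bigcup_{n=3}^N\A_{n,\delta}.
\]
\end{corollary}

\begin{proof}
If the numbers of vertices agree, linear interpolation along the edges shows
that $d_H(\partial D,\partial D')\le d(D,D')$, and
Theorem~\ref{Thm:Lipschitz} applies. For the other pairs, note that the compact
sets $\Lambda_{f_1,f_2}(\A_{n,\delta})$, $3\le n\le N$, are disjoint by
Theorem~\ref{Thm:Seo}. They are thus a positive distance apart, whereas
$d_H\le\operatorname{diam}\Omega$.
\end{proof}

\section{The insulating case}
\label{Sec:insulating}
Material derivatives also make the transmission theory of \cite{Hank25}
unnecessary for the analogous result of \cite{Hank24} with $k=0$. Here $\Omega$
need not be simply connected. The potential is harmonic in
$G=\Omega\setminus\overline D$, with $\partial_\nu u=f$ on $\partial\Omega$ and
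$\partial_\nu u=0$ on $\partial D$, and it extends across the edges by
reflection. Theorem~\ref{Thm:Seo} is replaced by the known fact that
$\Lambda_f$ is injective on admissible polygons whenever $f\neq0$; see
\cite{BeVe98}. The last paragraph of the following proof is Hanke's argument in
complex notation.

\begin{theorem}
For $k=0$ and $f\in L^2_\diamond(\partial\Omega)\setminus\{0\}$, the estimates
of Theorem~\ref{Thm:Lipschitz} and Corollary~\ref{Cor:Lipschitz} hold with
$\Lambda_f$ in place of $\Lambda_{f_1,f_2}$.
\end{theorem}

\begin{proof}
The variational problem in \eqref{eq:pullback}, posed on $G$, shows that the
forward map is $C^1$. By the arguments of Section~\ref{Sec:Lipschitz} it is
enough to prove that $\dot u|_{\partial\Omega}=0$ implies $\dd=0$.

The field $\sigma\nabla u$, taken to be zero in $D$, is divergence free in
$\Omega$. So stream functions exist locally, and near an edge we normalize
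$v_\dd$ to vanish on the side of $D$. With $\phi=u+\ii v$, the computation in
Proposition~\ref{Prop:material} shows that $\dot\phi-h\phi'$ is holomorphic,
locally in $G$. Its real part $\dot u-h\cdot\nabla u$ is harmonic in $G$ with
zero Cauchy data on $\partial\Omega$, and hence vanishes. Its imaginary part
$\dot v-h\cdot\nabla v$ is then locally constant. On an edge we have
$v=\dot v=0$, so $(h\cdot\nu)\,\partial_\tau u$ is constant along each edge.

If $\dd\ne0$, there is an edge on which the affine function $h\cdot\nu$ is
nonzero at an endpoint $x_l$. On this edge
$\tau\phi'=\partial_\tau u=c/(h\cdot\nu)$ near $x_l$, with a constant $c$. By
analytic continuation, $\phi'=2\,\partial u$ equals $c/p$ in $G$, where $p$ is
a polynomial of degree at most one with $p(x_l)\ne0$. So $\nabla u$ has a limit
at $x_l$. This limit is tangent to both edges at $x_l$ and hence is zero.
Therefore $c=0$ and $u$ is constant, contrary to $f\ne0$.
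\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AAS23}
G.~S. Alberti, \'A.~Arroyo, and M.~Santacesaria,
\emph{Inverse problems on low-dimensional manifolds},
Nonlinearity 36 (2023), 734--808.

\bibitem{AIP95}
G.~Alessandrini, V.~Isakov, and J.~Powell,
\emph{Local uniqueness in the inverse conductivity problem with one
measurement}, Trans. Amer. Math. Soc. 347 (1995), 3031--3041.

\bibitem{AlMa94}
G.~Alessandrini and R.~Magnanini,
\emph{Elliptic equations in divergence form, geometric critical points of
solutions, and Stekloff eigenfunctions},
SIAM J. Math. Anal. 25 (1994), 1259--1268.

\bibitem{AlNe01}
G.~Alessandrini and V.~Nesi,
\emph{Univalent $\sigma$-harmonic mappings},
Arch. Ration. Mech. Anal. 158 (2001), 155--171.

\bibitem{BaVe06}
V.~Bacchelli and S.~Vessella,
\emph{Lipschitz stability for a stationary 2D inverse problem with unknown
polygonal boundary}, Inverse Problems 22 (2006), 1627--1658.

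\bibitem{BFI92}
H.~Bellout, A.~Friedman, and V.~Isakov,
\emph{Stability for an inverse problem in potential theory},
Trans. Amer. Math. Soc. 332 (1992), 271--296.

\bibitem{BeFr22}
E.~Beretta and E.~Francini,
\emph{Global Lipschitz stability estimates for polygonal conductivity
inclusions from boundary measurements}, Appl. Anal. 101 (2022), 3536--3549.

\bibitem{BMPS18}
E.~Beretta, S.~Micheletti, S.~Perotto, and M.~Santacesaria,
\emph{Reconstruction of a piecewise constant conductivity on a polygonal
partition via shape optimization in EIT},
J. Comput. Phys. 353 (2018), 264--280.

\bibitem{BeVe98}
E.~Beretta and S.~Vessella,
\emph{Stable determination of boundaries from Cauchy data},
SIAM J. Math. Anal. 30 (1998), 220--232.

\bibitem{Bour13}
L.~Bourgeois,
\emph{A remark on Lipschitz stability for inverse problems},
C. R. Math. Acad. Sci. Paris 351 (2013), 187--190.

\bibitem{Dai26}
T.~Dai,
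\emph{Lipschitz stability in the simultaneous determination of polygonal
inclusions and constant conductivities}, arXiv:2604.27278 (2026).

\bibitem{FrIs89}
A.~Friedman and V.~Isakov,
\emph{On the uniqueness in the inverse conductivity problem with one
measurement}, Indiana Univ. Math. J. 38 (1989), 563--579.

\bibitem{GiTr83}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Hank24}
M.~Hanke,
\emph{Lipschitz stability of an inverse conductivity problem with two Cauchy
data pairs}, Inverse Problems 40 (2024), 105015; arXiv:2402.04651.

\bibitem{Hank25}
M.~Hanke,
\emph{On the shape derivative of polygonal inclusions in the conductivity
problem}, ESAIM Control Optim. Calc. Var. 31 (2025), article 67;
arXiv:2402.02793.

\bibitem{Harr26}
B.~Harrach,
\emph{Identifying piecewise polynomial conductivities with a single boundary
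measurement}, arXiv:2612.09272 (2026).

\bibitem{Seo96}
J.~K. Seo,
\emph{On the uniqueness in the inverse conductivity problem},
J. Fourier Anal. Appl. 2 (1996), 227--235.

\end{thebibliography}
\end{document}
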